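# Spectral Regularized Single-Copy Tests for Two Unknown Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether two unknown $d$-dimensional quantum states are equal or have fidelity at most $1-\varepsilon$ is the quantum form of two-sample testing under Hellinger separation. Recently, Seyfried, Sen and Tomamichel (2026) showed that $\tilde O(\min\{d^{3/2}/\varepsilon^2,\ d^{9/4}/\varepsilon\})$ copies suffice when the copies are measured adaptively, one at a time. However, the known lower bound for such tests is only $\Omega(d^{3/2}/\varepsilon)$. In this paper, we close this gap up to absolute constants, and do so for all pairs of sample sizes. With $n$ copies of one state and $m\ge n$ copies of the other, a test exists if and only if
$$n\gtrsim \frac{d^{3/2}}{\varepsilon}+\frac{d^{3/2}}{\varepsilon^2}\min\Big\{1,\frac{d^3}{m}\Big\}.$$
The optimal test adapts the spectral regularized statistic of Hagrass, Sriperumbudur and Li (2023). The lower bound rests on a Hardy-type inequality for the posterior law of a hidden subspace. It also shows that the known single-copy upper bound for independence testing in fidelity is optimal up to logarithms.

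## 1 Introduction

Given copies of two unknown density matrices $\rho$ and $\sigma$ on $\mathbb C^d$, an *equivalence test* decides between
$$H_0:\rho=\sigma\qquad\text{and}\qquad H_1:F(\rho,\sigma)\le 1-\varepsilon,$$
where $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ is the fidelity. We study *single-copy* tests. These measure each copy separately and so need no quantum memory, although each measurement may depend on all earlier outcomes.

Under separation $\varepsilon$ in trace distance, the single-copy complexity is $\Theta(d^{3/2}/\varepsilon^2)$ whether or not $\sigma$ is known (Bubeck et al., 2020; Chen et al., 2022; Seyfried et al., 2026). For fidelity and a known $\sigma$, it is $\tilde\Theta(d^{3/2}/\varepsilon)$ (Seyfried et al., 2026). Whether an unknown $\sigma$ makes fidelity testing harder was asked, for unrestricted measurements, by Bădescu et al. (2019).

In the single-copy model, Seyfried et al. (2026) gave an adaptive test using $\tilde O(\min\{d^{3/2}/\varepsilon^2,d^{9/4}/\varepsilon\})$ copies and proved a lower bound for non-adaptive tests. The non-adaptive complexity has since been determined to be $\tilde\Theta(d^{3/2}/\varepsilon^2)$ (Senge, 2026). For adaptive tests, to our knowledge, nothing better than the bound $\Omega(d^{3/2}/\varepsilon)$ for a known $\sigma$ was available. This leaves a gap as large as $d^{3/4}$.

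The following examples show where the difficulty lies. In both, $Z$ is a random traceless Hermitian matrix with eigenvalues $\pm1$, and $\rho=\sigma+bZ/(2d)$.

**Example 1 (Flat spectrum).** If $\sigma=I/d$, then $1-F\asymp b^2$. Detecting the perturbation takes $d^{3/2}/b^2$ copies, which is the rate $d^{3/2}/\varepsilon$.

**Example 2 (Hidden subspace).** If $\sigma=(2(1-b)P+bI)/d$, where $P$ is a projector of rank $d/2$, then typically $1-F\asymp b$. A test that knows $P$ can measure inside $\ker P$ and needs only $d^{3/2}/b$ copies. A test that does not know $P$ may try to learn it, wholly or in part, while it is testing.

Hagrass et al. (2023), building on Balasubramanian et al. (2021), treat a similar imbalance in kernel goodness-of-fit testing. They whiten the difference of mean elements by a *regularized* covariance operator, which they estimate from held-out samples of the null distribution. That estimate needs only constant relative accuracy, because an unbiased $U$-statistic measures the difference itself. We carry this construction over to quantum states, and we prove that the regularization level it can afford dictates the minimax rate.

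### 1.1 Contributions

Throughout, let
$$\Psi(d,\varepsilon,m):=\frac{d^{3/2}}{\varepsilon}+\frac{d^{3/2}}{\varepsilon^2}\min\Big\{1,\frac{d^3}{m}\Big\}.$$

*(i)* In Theorem 1, we show that the subspace in Example 2 cannot be exploited with fewer than a constant times $d^3$ copies, however the measurements are chosen. From this, Theorem 2 deduces that every single-copy test with $n$ copies of $\rho$ and $m\ge n$ copies of $\sigma$ requires $n\gtrsim\Psi$.

*(ii)* In Section 4, we construct a spectral regularized test that succeeds when $n\gtrsim\Psi$ (Theorem 7). For equal sample sizes, the copy complexity is therefore $\Theta(\min\{d^{3/2}/\varepsilon^2,d^{9/4}/\varepsilon\})$, with no logarithmic factors (Corollary 8).

*(iii)* In Theorem 3, we prove the lower bound $\Omega(\min\{(d_Ad_C)^{3/2}/\varepsilon^2,\ d_A^{9/4}d_C^{3/4}/\varepsilon\})$ for testing independence of a bipartite state with $d_A\ge d_C$. It matches the upper bound of Seyfried et al. (2026) up to logarithms. For unrestricted measurements, the rates are different; see arXiv:2612.33670.

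### 1.2 Comparison to Seyfried et al. (2026)

*(i)* **Upper bound.** The exponent $9/4$, and the plan of partially learning a state before running an $\ell_2$-type test, are due to Seyfried et al. (2026). We use one regularized operator and one family of random measurements that covers all spectral scales together. This removes the logarithms and handles unequal sample sizes. Our estimator refines its own preconditioner in stages, as in adaptive tomography (Chen et al., 2023; Flammia and O'Donnell, 2024) and private covariance estimation (Kamath et al., 2019).

*(ii)* **Lower bound.** Our instance is a quantum version of the heavy/light constructions used for classical closeness testing (Batu et al., 2013; Diakonikolas and Kane, 2016). Matrix martingales were used against adaptive measurements by Chen et al. (2022), for a fixed null state. Here the null state is random and can be learned during the test. The new ingredient is a self-bounding estimate for the weight that any measurement can place near the hidden subspace. It uses integration by parts under the posterior, as does the van Trees inequality (Gill and Levit, 1995).

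## 2 Definitions & Notation

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$ for the operator, Frobenius and Schatten norms, and $\preceq$ for the positive semidefinite order. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. Throughout, $d\ge2$ and $0<\varepsilon<1$.

An *$(n,m)$-test* repeatedly selects one of the two states and a POVM, and applies the POVM to a fresh copy of that state. Both choices may depend on earlier outcomes and on private randomness. The test uses at most $n$ copies of $\rho$ and $m$ copies of $\sigma$, and it errs with probability at most $1/3$ on every pair in $H_0\cup H_1$.

Every POVM on $\mathbb C^D$ can be simulated from a rank-one refinement. Such a refinement is a probability measure $\nu$ on unit vectors with $\int vv^*d\nu=I/D$. On a state $\tau$, its outcome $v$ has density $D\langle v,\tau v\rangle$ with respect to $\nu$.

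We use the theorem of Fuchs and Caves (1995). The outcome distributions $p,q$ of any measurement of $\rho,\sigma$ satisfy
$$\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\le 2(1-F(\rho,\sigma)),\tag{1}$$
and some orthonormal basis attains equality.

## 3 Limits of adaptive single-copy tests

Let $d$ be even, $k\ge1$, $D=dk$ and $0<b\le1/2$. Let $R$ be a Haar random projector of rank $D/2$ on $\mathbb C^d\otimes\mathbb C^k$, and put $Z=2R-I$. Independently, let $P$ be a Haar random projector of rank $d/2$ on $\mathbb C^d$. Define
$$\sigma_P=\frac{2(1-b)P\otimes I+bI}{D},\qquad \rho=\sigma+\frac{b}{2D}Z,\tag{2}$$
where $\sigma$ is either $I/D$ or $\sigma_P$.

A protocol makes $N$ single-copy measurements on two sources, at most $n$ of them on the first source. Let $\mathbb P_0$ be the law of its transcript when both sources emit $\sigma$. Let $\mathbb P_1$ be the law when the first emits $\rho$ and the second emits $\sigma$. Both laws are averaged over $P$ and $Z$.

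**Theorem 1 (Information bound).** *Suppose one of the following holds:*

*(i) $\sigma=I/D$;*

*(ii) $\sigma=\sigma_P$, $d\ge8$, $b\ge d^{-2}$ and $N\le2^{-22}d^3$.*

*Then, with $\theta=b^2n/D^{3/2}$,*
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le2^{10}(\theta^2+2\theta^{3/2}).$$

Case (i) recovers the rate of Chen et al. (2022). Case (ii) says that Example 2 is as hard to detect as Example 1, although its infidelity is much larger. Diluting Example 2 with a known state gives the next two results.

**Theorem 2 (Minimax bound–equivalence).** *Let $\varepsilon\le10^{-7}$ and $n\le m$. If an $(n,m)$-test exists, then $n\gtrsim\Psi(d,\varepsilon,m)$.*

**Theorem 3 (Minimax bound–independence).** *Let $d_A\ge d_C\ge2$ and $\varepsilon\le10^{-7}$. Suppose an adaptive single-copy test uses $n$ copies of a state $\rho$ on $\mathbb C^{d_A}\otimes\mathbb C^{d_C}$ to distinguish $\rho=\rho_A\otimes\rho_C$ from $F(\rho,\rho_A\otimes\rho_C)\le1-\varepsilon$, with error at most $1/3$. Then*
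$$n\gtrsim\min\Big\{\frac{(d_Ad_C)^{3/2}}{\varepsilon^2},\ \frac{d_A^{9/4}d_C^{3/4}}{\varepsilon}\Big\}.$$

**Remark 1.** The quantum mutual information is at least $-2\ln F(\rho,\rho_A\otimes\rho_C)\ge2(1-F)$. Hence Theorem 3 also holds for testing whether it is zero or at least $2\varepsilon$.

## 4 Spectral regularized test

For $A\succ0$ with eigenvalues $a_1\le\dots\le a_d$ and eigenbasis $(e_i)$, and for $\Delta=\rho-\sigma$, define
$$\chi_A^2(\Delta):=\sum_{i,j}\frac{2|\Delta_{ij}|^2}{a_i+a_j}=\sup_{H=H^*}\big\{2\operatorname{tr}(\Delta H)-\operatorname{tr}(AH^2)\big\}.\tag{3}$$
The map $\Sigma_\sigma:H\mapsto(\sigma H+H\sigma)/2$ is the uncentered covariance operator of observables in the state $\sigma$. For $A=\sigma+\lambda I$, (3) equals $\|(\Sigma_\sigma+\lambda)^{-1/2}\Delta\|_F^2$. This is the Tikhonov case of the discrepancy of Hagrass et al. (2023), and also a regularized form of the Bures $\chi^2$-divergence used by Bădescu et al. (2019).

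We call $A$ *$\lambda$-admissible* in either of the following cases:

$(A_1)$ $\tfrac12(\sigma+\lambda I)\preceq A\preceq\tfrac32(\sigma+\lambda I)$.

$(A_2)$ $\lambda=1/d$ and $A=I/d$. In this case, the basis $(e_i)$ is drawn from the Haar measure each time it is needed.

### 4.1 Oracle test

Suppose a $\lambda$-admissible $A$ is given. Draw independent $\xi_i$ uniform on $\{0,1\}$ and $g_{ij}$ uniform on $\{(\pm1\pm\sqrt{-1})/\sqrt2\}$, and set
$$v_i=\xi_ie_i+\frac1{\sqrt d}\sum_{j>i}\sqrt{\frac{a_i}{a_j}}\,g_{ij}e_j,\qquad V=[v_1,\dots,v_d].\tag{4}$$
The weights keep $\langle v_i,Av_i\rangle$ below $2a_i$, while outcome $i$ remains sensitive to every entry $\Delta_{ij}$ with $j\ge i$.

Let $C_0$ be the constant of Lemma A.5, and let $n_0=\lfloor n/3000\rfloor$. One *round* draws $V$ and ends without rejecting if $\|V\|>C_0$. Otherwise, it applies the POVM
$$\{v_iv_i^*/C_0^2\}_{i\le d}\cup\{I-VV^*/C_0^2\}$$
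to $n_0$ copies of each state. With outcomes $X_s$ from $\rho$ and $Y_s$ from $\sigma$, it computes
$$\hat\eta=\frac1{n_0(n_0-1)}\sum_{s\ne t}\langle\zeta_s,\zeta_t\rangle,\qquad \zeta_s=\Big(\frac{\mathbf 1\{X_s=i\}-\mathbf 1\{Y_s=i\}}{\sqrt{a_i}}\Big)_{i\le d}.$$
The round rejects if $\hat\eta\ge\gamma:=10^5\sqrt d/n_0$. The *Oracle test* runs 3000 independent rounds and rejects if any of them does.

**Theorem 4 (Critical region–Oracle).** *If $A$ is $\lambda$-admissible and $n_0\ge2$, the Oracle test rejects with probability at most $1/10$ under $H_0$.*

**Theorem 5 (Separation boundary–Oracle).** *There is an absolute constant $C_1$ with the following property. If $A$ is $\lambda$-admissible, $\lambda\ge\varepsilon/d$ and $n\ge C_1d^{5/2}\lambda/\varepsilon^2$, then the Oracle test rejects with probability at least $9/10$ under $H_1$.*

### 4.2 Two-sample test

When $\sigma$ is unknown, we build $A$ from held-out copies.

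**Theorem 6 (Estimation of the regularized operator).** *There is an absolute constant $C_2\ge1$ such that, for $0<\lambda\le1$, adaptive single-copy measurements of at most $C_2d^2/\lambda$ copies of $\sigma$ produce a matrix satisfying $(A_1)$ with probability at least $0.99$.*

**Theorem 7 (Separation boundary–two-sample).** *There is an absolute constant $C$ such that an $(n,m)$-test exists whenever $m\ge n\ge C\,\Psi(d,\varepsilon,m)$.*

**Corollary 8 (Equal sample sizes).** *For $\varepsilon\le10^{-7}$, the least $n$ for which an $(n,n)$-test exists satisfies*
$$n\asymp\min\Big\{\frac{d^{3/2}}{\varepsilon^2},\ \frac{d^{9/4}}{\varepsilon}\Big\}.$$

**Remark 2.** *(i)* Up to constants, the test regularizes at the level $\lambda=d^2/m$, clipped to $[\varepsilon/d,1/d]$. By Theorem 2, no other single-copy strategy does better.

*(ii)* For $m\lesssim d^3$, additional copies of $\sigma$ do not change the rate. The rate $d^{3/2}/\varepsilon$ of a known $\sigma$ is reached only at $m\asymp d^3/\varepsilon$. Up to logarithms, this is the cost of learning $\sigma$ in fidelity with single-copy measurements (Chen et al., 2023).

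## 5 Discussion

We have determined the adaptive single-copy complexity of equivalence testing in fidelity, up to constants and for all pairs of sample sizes. Together with the non-adaptive bound in Senge (2026), this locates the threshold at which adaptivity starts to help at $\varepsilon=d^{-3/4}$, up to logarithms. We made no attempt to optimize the constants.

Two questions remain: (i) whether the logarithms in the upper bound for independence testing can be removed, and (ii) how the rate changes when a bounded number of copies may be measured jointly.

## 6 Proofs

### 6.1 Proof of Theorem 1

By convexity of the KL divergence, we may fix the private randomness of the protocol. We may also assume that its measurements have rank one. All expectations below are under the alternative.

Let $v_t$ be the $t$-th outcome, $\mathcal F_t$ the $\sigma$-field generated by $v_1,\dots,v_t$, and $\mathcal G_t$ the one generated by $\mathcal F_t$, $P$ and $Z$. Call $(j_t)_{t\le N}$ a *selection of size $J$* if each $j_t\in\{0,1\}$ is $\mathcal F_{t-1}$-measurable and $\sum_tj_t\le J$. The indicators $\iota_t$ of measuring the first source form a selection of size $n$.

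The measurement $\nu_t$ is $\mathcal F_{t-1}$-measurable. Given $\mathcal G_{t-1}$, the outcome $v_t$ has $\nu_t$-density
$$u_t(v)=u^0(v)+\tfrac b2\iota_t\langle v,Zv\rangle,\qquad u^0(v)=D\langle v,\sigma v\rangle.$$
Let $\omega_v$ be the partial trace of $vv^*$ over $\mathbb C^k$, so that $\int\omega_v\,d\nu_t=I/d$. In case (ii), put $x(v)=\operatorname{tr}(\omega_vP)$ and $z(v)=x(v)+b/2$. In case (i), put $z\equiv3/4$. In both cases,
$$\min\{u_t,u^0\}\ge z\ge b/2.$$
Define
$$\kappa_t=\int z^{-2}d\nu_t,\qquad S_t=\sum_{s\le t}\Big(\frac{\omega_{v_s}}{u_s(v_s)}-\frac Id\Big),\qquad S'_t=\sum_{s\le t}\iota_s\Big(\frac{v_sv_s^*}{u_s(v_s)}-\frac ID\Big).$$
All of these quantities are bounded.

*Step 1: The measurements stay away from the hidden subspace.* We claim that every selection of size $J$ satisfies
$$\mathbb E\sum_tj_t\kappa_t\le512\,J.\tag{5}$$
In case (i), this holds because $\kappa_t\le2$. Consider case (ii).

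Given $Z$ and $\mathcal F_{t-1}$, the law of $P$ has Haar density proportional to $\prod_{s<t}u_s(v_s)$. Each factor is affine in $P$, with linear part $2(1-b)\operatorname{tr}(\omega_{v_s}P)$. Lemma A.1 therefore applies with $G=2(1-b)S$, where $S=S_{t-1}$.

Fix $v$, and write $\omega=\omega_v$, $Q=I-P$ and $Y=QSPSQ\succeq0$. In the notation of Lemma A.1,
$$B_P(\omega,\omega)=\|Q\omega P\|_F^2\le\|\omega^{1/2}P\|_F^2=x,$$
$$|B_P(S,\omega)|\le\|\omega^{1/2}P\|_F\,\|\omega^{1/2}QSP\|_F=\sqrt{x\operatorname{tr}(\omega Y)}.$$
Take $T=\omega$ and $h(x)=(x+b/2)^{-2}$ in that lemma, and write $\mathbb E'$ for the conditional expectation. Since $x\le z$,
$$\Big(\frac d2-2\Big)\mathbb E'z^{-2}\le d\,\mathbb E'z^{-1}+2\,\mathbb E'\Big[z^{-3/2}\sqrt{\operatorname{tr}(\omega Y)}\Big].$$
We have $d/2-2\ge d/4$. Divide by $d/4$ and use the inequalities
$$4z^{-1}\le\tfrac18z^{-2}+32,\qquad z^{-3/2}w\le\tfrac34z^{-2}+\tfrac14w^4,$$
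with $w=8d^{-1}\sqrt{\operatorname{tr}(\omega Y)}$. Since $(\operatorname{tr}\omega Y)^2\le\operatorname{tr}(\omega Y^2)$, this gives
$$\mathbb E'z^{-2}\le256+2^{13}d^{-4}\,\mathbb E'\operatorname{tr}(\omega Y^2).$$

Now integrate over $\nu_t$, which is fixed under the conditioning. Because $\int\omega_v\,d\nu_t=I/d$ and $\operatorname{tr}Y^2=\|QSP\|_4^4\le\operatorname{tr}S^4$, we obtain
$$\mathbb E'\kappa_t\le256+2^{13}d^{-5}\,\mathbb E'\operatorname{tr}S_{t-1}^4.$$
By Lemma A.2(a), every selection of size $J$ therefore satisfies $\mathbb E\sum_tj_t\kappa_t\le JK$, where
$$K:=256+2^{13}d^{-5}\,\mathbb E\operatorname{tr}S_N^4<\infty.$$
Lemma A.2(b), applied with $j_t\equiv1$, then yields
$$K\le256+2^{19}K\Big(\frac{N^2}{d^6}+\frac{3N}{bd^5}\Big)\le256+\frac K2.$$
The last step uses $N\le2^{-22}d^3$ and $b\ge d^{-2}$. Hence $K\le512$, which proves (5).

*Step 2: The posterior mean of $Z$.* Let $\bar Z_t=\mathbb E[Z\mid P,\mathcal F_t]$. Given $P$ and $\mathcal F_t$, Lemma A.1 applies to $R$ with $G=bS'_t$. Taking $h=1$ and letting $T$ range over all Hermitian matrices gives
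$$\bar Z_t=\frac bD\,\mathbb E\big[RS'_t(I-R)+(I-R)S'_tR\,\big|\,P,\mathcal F_t\big].$$
The matrix inside the expectation equals $(S'_t-ZS'_tZ)/2$, and $Z$ is unitary. By Jensen's inequality,
$$\operatorname{tr}\bar Z_t^4\le(b/D)^4\,\mathbb E[\operatorname{tr}S_t'^4\mid P,\mathcal F_t].$$
Lemma A.2 and (5) now give
$$\mathbb E\sum_t\iota_t\operatorname{tr}\bar Z_{t-1}^4\le\Big(\frac bD\Big)^4n\cdot64\cdot512\Big(\frac{n^2}D+\frac{3n}b\Big).\tag{6}$$

*Step 3: The chain rule.* Appending $P$ to the transcript can only increase the divergence, and $P$ has the same law under both hypotheses. Given $P$ and $\mathcal F_{t-1}$, the density of $v_t$ is $u^0$ under the null and $u^0+\frac b2\iota_t\langle v,\bar Z_{t-1}v\rangle$ under the alternative.

Bound each conditional KL divergence by the $\chi^2$-divergence, and use $\int\langle v,Hv\rangle^4d\nu_t\le\operatorname{tr}H^4/D$ for Hermitian $H$. Then
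$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le\frac{b^2}4\,\mathbb E\sum_t\iota_t\int\frac{\langle v,\bar Z_{t-1}v\rangle^2}{z(v)}\,d\nu_t\le\frac{b^2}{4\sqrt D}\,\mathbb E\sum_t\iota_t\sqrt{\kappa_t\operatorname{tr}\bar Z_{t-1}^4}.$$
By Cauchy–Schwarz, (5) and (6), the right side is at most
$$2^{10}\,\frac{b^4n}{D^{5/2}}\Big(\frac n{\sqrt D}+\sqrt{\frac{3n}b}\Big)\le2^{10}(\theta^2+2\theta^{3/2}).\qquad\blacksquare$$

### 6.2 Proof of Theorem 2

*A reduction.* A majority vote over an absolute number $L_0$ of runs reduces the error of a test to $1/200$. Let $L=400L_0$.

For $0<\mu\le1$ and a known state $\varrho_0$, consider the diluted states
$$\tilde\rho=(1-\mu)\varrho_0+\mu\rho,\qquad\tilde\sigma=(1-\mu)\varrho_0+\mu\sigma,$$
with $\rho,\sigma$ as in (2). A copy of either can be simulated by tossing a coin and calling the corresponding source with probability $\mu$. Run the amplified test in this way. Stop and reject if it would need more than $Ln\mu$ calls to the first source, or more than $Lm\mu$ calls in total. By Markov's inequality, this happens with probability at most $3/400$.

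Suppose that $(\tilde\rho,\tilde\sigma)$ lies in $H_1$ with probability at least $1/16$. The resulting protocol rejects with probability at most $1/80$ under $\mathbb P_0$, and at least $0.062$ under $\mathbb P_1$. By Pinsker's inequality, $\mathrm{KL}(\mathbb P_1\|\mathbb P_0)$ is bounded below by an absolute constant. Whenever Theorem 1 applies with $N=\lfloor Lm\mu\rfloor$, we conclude that
$$b^2Ln\mu/D^{3/2}\ge\theta_0\tag{7}$$
for an absolute constant $\theta_0>0$.

*The first term of $\Psi$.* Use case (i) with $k=1$, $\mu=1$ and $b=\sqrt{32\varepsilon}$, on a subspace whose dimension is the largest even integer not exceeding $d$. Then
$$F(\rho,\sigma)=\tfrac12\big(\sqrt{1+b/2}+\sqrt{1-b/2}\big)\le1-b^2/32=1-\varepsilon.$$
So (7) gives $n\gtrsim d^{3/2}/\varepsilon$. If $d\le8$, this finishes the proof, because $m\ge n\gtrsim1/\varepsilon$ implies $\Psi\lesssim1/\varepsilon$.

*The second term of $\Psi$.* Let $d\ge9$, and let $d'\ge8$ be the largest even integer below $d$. Put
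$$c_*=\min\{2^{-22},\theta_0/2\},\qquad\mu=\min\Big\{1,\frac{c_*d'^3}{Lm}\Big\},\qquad b_0=\frac{10^5\varepsilon}{\mu}.$$
The second term of $\Psi$ is of order $d^{3/2}\mu/\varepsilon^2$. If $b_0>1/2$, it is at most a constant times the first term, and we are done.

Otherwise, use case (ii) in dimension $d'$, with $k=1$ and $b=\max\{b_0,d'^{-2}\}$. Take $\varrho_0$ as in Lemma A.3. That lemma supplies the required separation, and $Lm\mu\le c_*d'^3$, so (7) holds.

If $b=d'^{-2}$, the left side of (7) is at most $c_*<\theta_0$, since $n\le m$. This is impossible, so $b=b_0$. Then (7) reads $n\gtrsim d^{3/2}\mu/\varepsilon^2$. $\blacksquare$

### 6.3 Proof of Theorem 3

Suppose first that $d_A\le8$. Compare the product state $|00\rangle\langle00|$ with $(1-t)|00\rangle\langle00|+t|11\rangle\langle11|$, where $t=2\varepsilon$. The fidelity of the latter with the product of its marginals is $(1-t)^{3/2}+t^{3/2}\le1-\varepsilon$. The $n$-fold tensor powers of the two states are at trace distance at most $nt$. Hence $n\ge1/(6\varepsilon)$, as required.

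For $d_A\ge9$, let $d$ be the largest even integer below $d_A$, let $k=d_C$, and put
$$b=\max\big\{\tfrac14(d_C/d_A)^{3/4},\ 10^5\varepsilon\big\},\qquad\mu=10^5\varepsilon/b.$$
Then $d^{-2}\le b\le1/2$, $\mu\le1$ and $\mu b\le1/48$.

With $\varrho_0$ as in Lemma A.3, the state $\tilde\sigma$ is a product. By that lemma, $\tilde\rho$ satisfies the alternative with probability at least $1/16$. The reduction of Section 6.2, with $m=n$, shows that either $Ln\mu>2^{-22}d^3$ or (7) holds.

Since $D^{3/2}/b^2\le16d_A^3\lesssim d^3$, both possibilities give $n\mu\gtrsim D^{3/2}/b^2$. Thus $n\gtrsim(d_Ad_C)^{3/2}/(b\varepsilon)$, which is the claim. $\blacksquare$

### 6.4 Proof of Theorems 4 and 5

Consider one round. Put
$$p_i=\frac{\langle v_i,\rho v_i\rangle}{C_0^2},\quad q_i=\frac{\langle v_i,\sigma v_i\rangle}{C_0^2},\quad\eta=\sum_i\frac{(p_i-q_i)^2}{a_i},\quad\mathcal N^2=\sum_i\frac{q_i^2}{a_i^2}.$$
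Condition on $V$, with $\|V\|\le C_0$. The $\zeta_s$ are i.i.d., and their mean $\bar\zeta$ satisfies $\|\bar\zeta\|^2=\eta$. Their covariance satisfies $0\preceq\Sigma\preceq\operatorname{diag}((p_i+q_i)/a_i)$. Hence
$$\|\Sigma\|_F\le\Gamma:=2\mathcal N+\sqrt{\eta/a_1}.$$
By the Hoeffding decomposition, $\mathbb E[\hat\eta\mid V]=\eta$ and
$$\operatorname{Var}(\hat\eta\mid V)=\frac{4\bar\zeta^\top\Sigma\bar\zeta}{n_0}+\frac{2\operatorname{tr}\Sigma^2}{n_0(n_0-1)}\le\frac{4\eta\Gamma}{n_0}+\frac{4\Gamma^2}{n_0^2}.\tag{8}$$

Under $H_0$, we have $\eta=0$. By Chebyshev's inequality and Lemma A.5(ii), a round rejects with probability at most $16\,\mathbb E\mathcal N^2/(n_0\gamma)^2\le256\cdot10^{-10}$. A union bound over the rounds proves Theorem 4.

Under $H_1$, Lemma A.4 and $d\lambda\ge\varepsilon$ give $\chi_A^2(\Delta)\ge\varepsilon^2/(3d\lambda)$. By Lemma A.5 and Markov's inequality, the three bounds
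$$\|V\|\le C_0,\qquad\mathcal N^2\le32000\,d,\qquad\eta\ge\frac{\varepsilon^2}{48C_0^4d^2\lambda}$$
hold together with probability at least $1/324-2/2000\ge1/500$.

If $C_1$ is large enough, the last bound implies $\eta\ge2\gamma$, and we also have $n_0\lambda\ge1$. Since $a_1\ge\lambda/2$,
$$\frac\Gamma{n_0\eta}\le\frac{\sqrt{32000}}{10^5}+10^{-5/2}\le\frac1{64}.$$
By (8) and Chebyshev's inequality, $\hat\eta\ge\eta/2\ge\gamma$ with conditional probability at least $1/2$. So each round rejects with probability at least $1/1000$. The test therefore fails to reject with probability at most $e^{-3}<1/10$. $\blacksquare$

### 6.5 Proof of Theorem 6

Let $J$ be the least integer $J\ge0$ with $2^J\lambda\ge1$. The matrix $2^J\lambda I$ satisfies $(A_1)$ at level $2^J\lambda$. For $j=J-1,\dots,0$, we pass from level $2s$ to level $s=2^j\lambda$ as follows.

Suppose $A$ satisfies $(A_1)$ at level $2s$, so that $A\succeq sI$. (If the latter fails, the procedure stops with an arbitrary output.) Then $W=\sqrt s\,A^{-1/2}$ is a contraction, and $\tau=W\sigma W\preceq2sI$.

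Measure the POVM with elements $d\,Wuu^*W\,du$ and $I-W^2$, where $du$ is the uniform probability measure on unit vectors. Record $H=(d+1)uu^*-I$ on outcome $u$, and $H=0$ on the remaining outcome. The outcome $u$ has density $d\langle u,\tau u\rangle\le2ds$. Also,
$$d\int\langle u,\tau u\rangle\,uu^*\,du=\frac{\tau+(\operatorname{tr}\tau)I}{d+1},$$
so $\mathbb EH=\tau$.

For a unit vector $x$, we have $\int|\langle x,u\rangle|^{2p}du=p!/(d(d+1)\cdots(d+p-1))$. It follows that $\mathbb E|\langle x,Hx\rangle|^p\le6ds\,p!$ for all integers $p\ge2$. Let $\hat\tau$ be the average of $N_j$ records. Bernstein's inequality and a $1/4$-net of size $9^{2d}$ give
$$\Pr\{\|\hat\tau-\tau\|>s/8\}\le2\cdot9^{2d}\exp\Big(-\frac{N_js}{6656\,d}\Big).$$
A choice $N_j\asymp d(d+j)/s$ makes this at most $2^{-j}/200$.

Outside this event, $\hat\sigma=W^{-1}\hat\tau W^{-1}$ satisfies
$$\pm(\hat\sigma-\sigma)\preceq\tfrac18A\preceq\tfrac38(\sigma+sI).$$
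So $\hat\sigma+sI$ satisfies $(A_1)$ at level $s$. The failure probabilities sum to at most $0.01$, and $\sum_jN_j\lesssim\lambda^{-1}\sum_jd(d+j)2^{-j}\lesssim d^2/\lambda$. $\blacksquare$

### 6.6 Proof of Theorem 7 and Corollary 8

If $m\le2C_2d^3$, use $(A_2)$. Otherwise, let $\lambda=\max\{\varepsilon/d,\,2C_2d^2/m\}$ and apply Theorem 6 to at most $m/2$ copies of $\sigma$.

In both cases, $\lambda\ge\varepsilon/d$ and $d^{5/2}\lambda/\varepsilon^2\lesssim\Psi$. Run the Oracle test on $\lfloor n/2\rfloor$ fresh copies of each state. For $C$ large enough, Theorems 4–6 bound the error by $0.11$. This proves Theorem 7.

For $m=n$, the condition $n\gtrsim\Psi$ says that $n\gtrsim d^{3/2}/\varepsilon$, and that either $n\gtrsim d^{3/2}/\varepsilon^2$ or $n^2\gtrsim d^{9/2}/\varepsilon^2$. Each of the last two conditions implies the first. Corollary 8 now follows from Theorems 2 and 7. $\blacksquare$

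## References

- C. Bădescu, R. O'Donnell, J. Wright. Quantum state certification. STOC, 2019.
- K. Balasubramanian, T. Li, M. Yuan. On the optimality of kernel-embedding based goodness-of-fit tests. JMLR, 2021.
- T. Batu, L. Fortnow, R. Rubinfeld, W. Smith, P. White. Testing closeness of discrete distributions. J. ACM, 2013.
- S. Bubeck, S. Chen, J. Li. Entanglement is necessary for optimal quantum property testing. FOCS, 2020.
- S. Chen, B. Huang, J. Li, A. Liu. Tight bounds for quantum state certification with incoherent measurements. FOCS, 2022.
- S. Chen, B. Huang, J. Li, A. Liu, M. Sellke. When does adaptivity help for quantum state learning? FOCS, 2023.
- I. Diakonikolas, D. Kane. A new approach for testing properties of discrete distributions. FOCS, 2016.
- S. Flammia, R. O'Donnell. Quantum chi-squared tomography and mutual information testing. Quantum, 2024.
- C. Fuchs, C. Caves. Mathematical techniques for quantum communication theory. Open Syst. Inf. Dyn., 1995.
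- R. Gill, B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. Bernoulli, 1995.
- O. Hagrass, B. Sriperumbudur, B. Li. Spectral regularized kernel goodness-of-fit tests. arXiv:2308.04561, 2023.
- G. Kamath, J. Li, V. Singhal, J. Ullman. Privately learning high-dimensional distributions. COLT, 2019.
- R. O'Donnell. *Analysis of Boolean Functions.* Cambridge, 2014.
- S. Senge. LAIF: Autoresearch for the rest of us. arXiv:2612.01141, 2026.
- J. Seyfried, S. Sen, M. Tomamichel. On the power of adaptivity in testing quantum states in fidelity. arXiv:2609.08733, 2026.
- R. Vershynin. *High-Dimensional Probability.* Cambridge, 2018.
- Quantum and classical independence testing in Hellinger distance and mutual information. arXiv:2612.33670, 2026.

## A Technical results

**Lemma A.1.** *For a projector $P$ of rank $r$ on $\mathbb C^\ell$, let $B_P(S,T)=\operatorname{Re}\operatorname{tr}(PS(I-P)T)$. Suppose $P$ has Haar density proportional to $\Lambda(P)=\prod_s(c_s+\operatorname{tr}(T_sP))$, where the $T_s$ are Hermitian and all factors are positive. Let $G$ differ from $\sum_sT_s/(c_s+\operatorname{tr}(T_sP))$ by a multiple of $I$. Then, for Hermitian $T$, $x=\operatorname{tr}(TP)$ and any $h$ that is smooth on the range of $x$,*
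$$\mathbb E\big[h(x)(r\operatorname{tr}T-\ell x)+h'(x)B_P(T,T)+h(x)B_P(G,T)\big]=0.$$

*Proof.* Let $(X_\alpha)$ be an orthonormal basis of the Hermitian matrices. Let $\partial_\alpha$ denote the derivative at $t=0$ along $P\mapsto e^{itX_\alpha}Pe^{-itX_\alpha}$.

Since $\sum_\alpha X_\alpha^2=\ell I$ and $\sum_\alpha X_\alpha PX_\alpha=rI$, we have $\sum_\alpha\partial_\alpha^2x=2(r\operatorname{tr}T-\ell x)$. For a fixed Hermitian $S$, we have $\partial_\alpha\operatorname{tr}(SP)=\operatorname{tr}(X_\alpha\,i[P,S])$. Therefore
$$\sum_\alpha\partial_\alpha\operatorname{tr}(SP)\,\partial_\alpha x=-\operatorname{tr}([P,S][P,T])=2B_P(S,T).$$
By invariance of the Haar measure, $\sum_\alpha\partial_\alpha(\Lambda\,h(x)\,\partial_\alpha x)$ has Haar mean zero. Expanding by the product rule and using $B_P(I,T)=0$ gives the result. $\blacksquare$

**Lemma A.2.** *In the setting of Section 6.1, let $(w_v,\ell)$ be either $(\omega_v,d)$ or $(vv^*,D)$. For a selection $(j_t)$ of size $J$, put*
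$$M_t=\sum_{s\le t}j_s\Big(\frac{w_{v_s}}{u_s(v_s)}-\frac I\ell\Big),\qquad y=\mathbb E\operatorname{tr}M_N^4.$$

*(a) Every selection $(j'_t)$ of size $J'$ satisfies $\mathbb E\sum_tj'_t\operatorname{tr}M_{t-1}^4\le J'y$.*

*(b) If $\mathbb E\sum_tj_t\kappa_t\le JK$, then $y\le64K(J^2/\ell+3J/b)$.*

*Proof.* Since $\int w_v\,d\nu_t=I/\ell$, the process $M_t$ is a $\mathcal G_t$-martingale. By convexity, $\operatorname{tr}M_{t-1}^4\le\mathbb E[\operatorname{tr}M_N^4\mid\mathcal G_{t-1}]$. Multiplying by $j'_t$ and summing proves (a).

For Hermitian $M$ and $X$, Cauchy–Schwarz gives $\operatorname{tr}(MXMX)\le\operatorname{tr}(M^2X^2)$ and $2\operatorname{tr}(MX^3)\le\operatorname{tr}(M^2X^2)+\operatorname{tr}X^4$. Hence
$$\operatorname{tr}(M+X)^4\le\operatorname{tr}M^4+4\operatorname{tr}(M^3X)+8\operatorname{tr}(M^2X^2)+3\operatorname{tr}X^4.$$
Take $M=M_{t-1}$ and $X=M_t-M_{t-1}$, and condition on $\mathcal G_{t-1}$, on the event $j_t=1$. The term linear in $X$ has mean zero.

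Each $w_v$ is a density matrix, so $\mathbb EX^2\preceq\int w_v^2u_t^{-1}d\nu_t\preceq\int w_vz^{-1}d\nu_t$. Therefore
$$\mathbb E\operatorname{tr}(M^2X^2)\le\Big(\kappa_t\int(\operatorname{tr}w_vM^2)^2d\nu_t\Big)^{1/2}\le\sqrt{\kappa_t\operatorname{tr}M^4/\ell}.$$
By the triangle and Jensen inequalities,
$$\mathbb E\operatorname{tr}X^4\le16\int u_t^{-3}d\nu_t\le32\kappa_t/b.$$
Summing over $t$ and using Cauchy–Schwarz together with (a), we obtain
$$y\le8J\sqrt{yK/\ell}+\frac{96JK}b\le\frac y2+\frac{32J^2K}\ell+\frac{96JK}b,$$
which proves (b). $\blacksquare$

**Lemma A.3.** *Take $\sigma=\sigma_P$ and $d\ge8$ in (2). Enlarge $\mathbb C^d$ by an orthogonal unit vector $e_0$, let $\varrho_0=e_0e_0^*\otimes I/k$, and define $\tilde\rho,\tilde\sigma$ as in Section 6.2. If $k=1$, put $\tau=\tilde\sigma$. If $k\ge2$, put $\tau=\tilde\rho_A\otimes\tilde\rho_C$ and assume $\mu b\le1/48$. Then, with probability at least $1/16$,*
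$$1-F(\tilde\rho,\tau)\ge10^{-5}\mu b.$$

*Proof.* Fix $P$, and let $\Pi=(I_d-P)\otimes I$. Put $X=\Pi Z\Pi$ if $k=1$, and $X=\Pi(Z-\operatorname{tr}_CZ\otimes I/k)\Pi$ if $k\ge2$.

In both cases, $\|X\|\le2$, and $X$ is the orthogonal projection of $Z$ onto a space of Hermitian matrices of dimension at least $3D^2/16$. By unitary invariance, $Z$ is isotropic among traceless Hermitian matrices, and $\|Z\|_F^2=D$. So
$$\mathbb E\|X\|_F^2\ge(3D^2/16-1)/D\ge D/8.$$
Since $\|X\|_F^2\le D$, we have $\|X\|_F^2\ge D/16$ with probability at least $1/16$. On that event, $\|X\|_1\ge\|X\|_F^2/\|X\|\ge D/32$.

Both $\operatorname{tr}\Pi\tilde\rho$ and $\operatorname{tr}\Pi\tau$ are at most $3\mu b/4$. If $k=1$, then $\Pi(\tilde\rho-\tau)\Pi=\mu bX/(2D)$. If $k\ge2$, the same identity holds with $\tilde\rho_A\otimes I/k$ in place of $\tau$. Because $\|\tilde\rho_C-I/k\|_1\le\mu b/2$, this replacement changes the compressed matrix by at most $3(\mu b)^2/8\le\mu b/128$ in trace norm. In both cases,
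$$\|\Pi(\tilde\rho-\tau)\Pi\|_1\ge\mu b/128.$$

Finally, measure in a basis that diagonalizes both $\Pi$ and $\Pi(\tilde\rho-\tau)\Pi$. By Cauchy–Schwarz and (1),
$$\|\Pi(\tilde\rho-\tau)\Pi\|_1^2\le4(1-F)\operatorname{tr}\Pi(\tilde\rho+\tau)\le6\mu b\,(1-F).$$
The claim follows, since $6\cdot128^2<10^5$. $\blacksquare$

**Lemma A.4.** *If $0\prec A\preceq\frac32(\sigma+\lambda I)$ and $F(\rho,\sigma)\le1-\varepsilon$, then*
$$\chi_A^2(\Delta)\ge\tfrac13\min\{\varepsilon,\ \varepsilon^2/(d\lambda)\}.$$

*Proof.* Take a basis that attains equality in (1), and put $y=\sum_i(p_i-q_i)^2/(q_i+\lambda)$. Restricting the supremum in (3) to matrices that are diagonal in this basis gives $\chi_A^2(\Delta)\ge2y/3$.

If $q_i\ge\lambda$, then $(\sqrt{p_i}-\sqrt{q_i})^2\le2(p_i-q_i)^2/(q_i+\lambda)$. For the remaining indices, use $(\sqrt{p_i}-\sqrt{q_i})^2\le|p_i-q_i|$ and Cauchy–Schwarz. Together these give $2\varepsilon\le2y+\sqrt{2d\lambda y}$. So either $y\ge\varepsilon/2$ or $y\ge\varepsilon^2/(2d\lambda)$. $\blacksquare$

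**Lemma A.5.** *There is an absolute constant $C_0\ge1$ such that, for any $\lambda$-admissible $A$, the vectors (4) satisfy:*

*(i) $\Pr\{\|V\|>C_0\}\le1/2000$;*

*(ii) $\mathbb E\sum_i\langle v_i,\sigma v_i\rangle^2/a_i^2\le16d$;*

*(iii) $\Pr\big\{\sum_i\langle v_i,\Delta v_i\rangle^2/a_i\ge\chi_A^2(\Delta)/(16d)\big\}\ge1/324$.*

*Proof.* (i) In the basis $(e_i)$, $V$ is a diagonal contraction plus a matrix with independent centered entries of modulus at most $d^{-1/2}$. A real $d\times d$ matrix with such entries has norm $O(1+t/\sqrt d)$ with probability at least $1-2e^{-t^2}$ (Vershynin, 2018, Theorem 4.4.5). Apply this to the real and imaginary parts.

(ii) Under $(A_1)$, we have $\langle v_i,\sigma v_i\rangle\le2\langle v_i,Av_i\rangle\le4a_i$. Under $(A_2)$, we have $\|v_i\|^2\le2$, and the direction of $v_i$ is uniform given its length. So $\mathbb E\langle v_i,\sigma v_i\rangle^2\le8/d^2$.

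(iii) Condition on the basis. Write
$$\delta_i:=\langle v_i,\Delta v_i\rangle=\xi_i(\Delta_{ii}+L_i)+G_i,\qquad L_i=\frac2{\sqrt d}\operatorname{Re}\sum_{j>i}\sqrt{\frac{a_i}{a_j}}\,g_{ij}\Delta_{ij},$$
where $G_i$ does not depend on $\xi_i$. Averaging over $\xi_i$ first gives
$$\mathbb E\delta_i^2\ge\tfrac14\mathbb E(\Delta_{ii}+L_i)^2=\frac14\Big(\Delta_{ii}^2+\frac2d\sum_{j>i}\frac{a_i}{a_j}|\Delta_{ij}|^2\Big).$$
Since $\chi_A^2(\Delta)\le\sum_i\Delta_{ii}^2/a_i+4\sum_{i<j}|\Delta_{ij}|^2/a_j$, the variable $U=\sum_i\delta_i^2/a_i$ satisfies $\mathbb EU\ge\chi_A^2(\Delta)/(8d)$.

Each $\delta_i$ is a polynomial of degree at most two in independent signs. Bonami's lemma (O'Donnell, 2014, Section 9.1) therefore gives $\mathbb E\delta_i^4\le81(\mathbb E\delta_i^2)^2$. By Minkowski's inequality, $\mathbb EU^2\le81(\mathbb EU)^2$. The Paley–Zygmund inequality now yields $\Pr\{U\ge\mathbb EU/2\}\ge1/324$. $\blacksquare$
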